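\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\mathop{\rm supp}\nolimits}

\title[Concentrated viscous vortex rings: a short proof]{A short proof of the vanishing viscosity limit for concentrated vortex rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Axisymmetric Navier-Stokes equations, vortex rings, vanishing viscosity.}
\subjclass{76D17, 35Q30.}

\begin{document}

\begin{abstract}
We consider a viscous incompressible fluid, axisymmetric without swirl, whose initial vorticity is carried by $N$ thin rings of different radii and arbitrary signs. Butt\`a, Cavallaro, and Marchioro proved that, when thickness and viscosity vanish together, each ring stays concentrated and travels along the axis at constant speed. We give a short proof of their theorem, under the same hypotheses and with a rate of convergence. It uses the energy identity and four test functions in the weak vorticity equation, and it needs no auxiliary system, bootstrap, or iteration.
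\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

An incompressible flow in $\bb R^3$ which is axisymmetric without swirl is described by one scalar function on a half-plane. The Euler and Navier-Stokes equations are globally well posed in this class, see Refs.~\cite{Lad,UY,FS,GS15}. Its best known members are the steady vortex rings, constructed in Refs.~\cite{Fr70,FrB74}. A ring of circulation $\Gamma$, radius $r$, and thickness $\eps \ll 1$ travels with speed close to $\Gamma|\log\eps|/(4\pi r)$, so that a finite limiting speed requires $\Gamma$ to be of order $|\log\eps|^{-1}$.

That the same law holds for a ring with arbitrary profile was shown in Ref.~\cite{BCM00} for an ideal fluid and in Ref.~\cite{BruMar} for vanishing viscosity. Several inviscid rings of different radii were treated for short times in Ref.~\cite{BuM2} and for all times in Ref.~\cite{BCM22}. Later work concerns other regimes: leapfrogging inviscid rings in Refs.~\cite{BCM23,DHLM}, one viscous ring issued from a circular filament in Ref.~\cite{GS24}, and one inviscid ring on unbounded time intervals in Ref.~\cite{GJZ}.

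The subject of this paper is the theorem of Butt\`a, Cavallaro, and Marchioro, Ref.~\cite{BCMv}, on $N$ viscous rings. The difficulty is that diffusion mixes the rings at once, so that their mutual interaction is singular. In Ref.~\cite{BCMv} each ring is regarded as a single vortex in an external field, which is split into three parts and controlled by a bootstrap. The radial confinement is obtained from a moment of inertia and an iteration with $|\log\eps|$ steps. The axial motion is obtained from the energy balance of the driven vortex, a concentration lemma of Ref.~\cite{BruMar}, and a second moment of inertia. We know of no other proof.

We avoid all these steps by working with the \textit{total} vorticity. For it, the singular part of every interaction, self-induced or mutual, disappears by symmetrization, and the energy obeys the usual identity. The proof rests on two observations.

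The first is that the $L^1$ norm of the vorticity cannot increase, while the signs are initially determined by the distance from the axis. A signed test function therefore controls a weighted norm of the absolute value of the vorticity. With a Gaussian weight this gives a closed differential inequality, which shows that only a fraction $O(\eps^5)$ of the vorticity leaves $N$ fixed strips. The second is that the velocity left over by the symmetrization is essentially a multiple of the stream function. The maximum principle bounds it pointwise, and the energy identity says that this bound is attained on average. Hence this velocity is almost constant on each ring, and a test function travelling at that speed gives the concentration and the law of motion together.

Several ingredients come from earlier work. The symmetrization is that of Refs.~\cite{Del,Sch,MaP93}, and testing the total vorticity near each core is customary for the Gross-Pitaevskii equation, see, e.g., Ref.~\cite{JS}. Exponential cut-offs and moments of logarithmically large order were used to confine planar vorticity of one sign in Ref.~\cite{ISG}, see also Ref.~\cite{CFW}; our weight can be viewed as a generating function of such moments. The comparison of the energy with its largest possible value goes back to Refs.~\cite{Tur,BCM00}, and the bound on the dissipation is that of Ref.~\cite{BruMar}. For one inviscid ring, a travelling weight was combined with the energy in Ref.~\cite{GJZ}. To our knowledge, the new point is the signed Gaussian estimate of Lemma \ref{lem:gauss}, which allows one to treat all the rings at once. From the literature we take for granted only the classical facts listed in Section \ref{sec:2}.

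\section{Notation and main result}
\label{sec:2}

Let $(z,r,\theta)$ be cylindrical coordinates. We write $x=(x_1,x_2)=(z,r)$ for a point of the half-plane $\Pi=\{x_2>0\}$, and we set $v^\perp=(v_2,-v_1)$, $e_1=(1,0)$, $e_2=(0,1)$. The open disk of center $x$ and radius $R$ is $\Sigma(x|R)$. The operators $\nabla$ and $\Delta$ are the planar ones, integrals with no specified domain are over $\Pi$, and vorticities are extended by zero outside $\Pi$.

For an axisymmetric flow without swirl, with viscosity $\nu\ge 0$ and velocity decaying at infinity, the Navier-Stokes equations reduce to
\begin{equation}
\label{ns}
\partial_t\omega + \nabla\cdot(u\,\omega) = \nu\Big[\Delta\omega + \partial_2\Big(\frac{\omega}{x_2}\Big)\Big],
\end{equation}
where $\omega$ is the angular component of the vorticity and $u=(u_z,u_r)$ is given by
\begin{align}
\label{bs}
u & = \frac{(\nabla\Psi)^\perp}{x_2}\,, \qquad \Psi(x,t) = \int\!\rmd y\, S(x,y)\,\omega(y,t)\,, \\
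\label{S}
S(x,y) & = \frac{x_2y_2}{2\pi}\int_0^\pi\!\rmd\theta\,\frac{\cos\theta}{\sqrt{|x-y|^2+2x_2y_2(1-\cos\theta)}}\,.
\end{align}

We fix constants $M,D>0$, real numbers $a_1,\ldots,a_N$, and points $\zeta^i=(z_i,r_i)$ with
\begin{equation}
\label{radii}
r_i>2D \quad \forall\, i\,, \qquad |r_i-r_j|\ge 2D \quad \forall\, i\ne j\,.
\end{equation}
The initial vorticity is $\sum_{i=1}^N\omega^0_{i,\eps}$, where each $\omega^0_{i,\eps}$ has a definite sign and
\begin{equation}
\label{data}
\supp\omega^0_{i,\eps}\subset\Sigma(\zeta^i|\eps)\,, \qquad |\log\eps|\int\!\rmd x\,\omega^0_{i,\eps}=a_i\,, \qquad |\omega^0_{i,\eps}|\le\frac{M}{\eps^2|\log\eps|}\,.
\end{equation}
If $\omega$ and $u$ are the corresponding vorticity and velocity, the $i$-th ring $\omega_{i,\eps}(x,t)$ is the solution with datum $\omega^0_{i,\eps}$ of Eq.~\eqref{ns}, regarded as a linear equation with this $u$. Thus $\omega=\sum_i\omega_{i,\eps}$.

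We shall use the following classical facts, see Refs.~\cite{Lad,UY,FS,GS15}. For fixed $\eps$ and $\nu$ the solution is global, and $u$ is bounded on bounded time intervals. The ratio $\omega_{i,\eps}/x_2$ solves a drift-diffusion equation with drift $u$ and diffusion operator $\nu(\Delta+3x_2^{-1}\partial_2)$, and vorticity can only be lost through the axis. Consequently:

\smallskip\noindent
(a) each $\omega_{i,\eps}$ keeps its sign and has finite moments, and the norms $\|\omega_{i,\eps}\|_{L^1(\Pi)}$ and $\|\omega_{i,\eps}/x_2\|_{L^\infty(\Pi)}$ do not increase in time;

\smallskip\noindent
(b) if $f(x,t)$ is of class $C^2$, vanishes near the axis, and has at most polynomial growth together with its derivatives, then
\begin{equation}
\label{weak}
\frac{\rmd}{\rmd t}\int\!\rmd x\, f\,\omega_{i,\eps} = \int\!\rmd x\,\omega_{i,\eps}\Big[\partial_tf+u\cdot\nabla f+\nu\Big(\Delta f-\frac{\partial_2f}{x_2}\Big)\Big];
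\end{equation}

\smallskip\noindent
(c) the kinetic energy $E$ of the fluid satisfies
\begin{equation}
\label{energy}
E=\pi\int\!\rmd x\,\Psi\,\omega\,, \qquad \dot E=-2\pi\nu\int\!\rmd x\,x_2\,\omega^2\,.
\end{equation}

The result to be proved is the following.

\begin{theorem}
\label{thm:1}
Assume Eqs.~\eqref{radii} and \eqref{data}, fix $T>0$ and $\gamma\in(0,1)$, and set
\[
\zeta^i(t)=\zeta^i+v_i\,t\,e_1\,, \qquad v_i=\frac{a_i}{4\pi r_i}\,.
\]
There are $\eps_0,C_*>0$ such that, if $\eps\in(0,\eps_0)$ and $0\le\nu\le\eps^2|\log\eps|^\gamma$, then
\begin{equation}
\label{main}
\bigg|\,a_i-|\log\eps|\int_{\Sigma(\zeta^i(t)|R)}\!\rmd x\,\omega_{i,\eps}(x,t)\bigg|\le\frac{C_*}{R^2|\log\eps|^{1-\gamma}}
\end{equation}
for all $i=1,\ldots,N$, $t\in[0,T]$, and $R\in(0,1]$. In particular, with $R_\eps=|\log\eps|^{-(1-\gamma)/3}$,
\[
\lim_{\eps\to0}|\log\eps|\int_{\Sigma(\zeta^i(t)|R_\eps)}\!\rmd x\,\omega_{i,\eps}(x,t)=a_i \qquad \text{uniformly for } t\in[0,T]\,.
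\]
\end{theorem}

The last assertion is the main theorem of Ref.~\cite{BCMv}, in which the centers of the disks are only required to converge to $\zeta^i(t)$. The concentration in much smaller disks, which is an intermediate step in that paper, is recovered in Remark \ref{rem:1}.

\subsection*{A notation warning} We write $L=|\log\eps|$ and $\log_+=\max\{\log,0\}$. The letter $C$, and the constants implied by $O(\cdot)$, depend only on $T,\gamma,M,D$, the $a_i$, and the $\zeta^i$. Throughout, $\eps$ is small enough, $\nu\le\eps^2L^\gamma$, and all estimates are uniform for $t\in[0,T]$. The time variable is often omitted.

\section{The equation for the total vorticity}
\label{sec:3}

A ring with $a_i=0$ vanishes identically and can be discarded. We therefore assume $a_i\neq0$ and define
\[
\rho_i=\frac{L}{a_i}\,\omega_{i,\eps}\,, \qquad \alpha=\sum_i|a_i|\,, \qquad \rho=\frac1\alpha\sum_i|a_i|\,\rho_i\,.
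\]
By item (a) and Eq.~\eqref{data},
\begin{equation}
\label{rho}
0\le\rho_i\le\frac{Cx_2}{\eps^2}\,, \qquad \int\!\rmd x\,\rho_i\le1\,, \qquad \int\!\rmd x\,\rho\le1\,, \qquad L|\omega|\le\alpha\rho\,.
\end{equation}

All we need to know about the Green function is contained in the next lemma. It is a variant of known expansions, see Refs.~\cite{FS,GJZ}, and its elementary proof is given in Appendix \ref{sec:A}.

\begin{lemma}
\label{lem:kernel}
There is a symmetric function $A(x,y)$ such that, for $x\ne y$ in $\Pi$,
\begin{gather}
\label{gradS}
\nabla_xS=A\,\frac{x-y}{|x-y|^2}+\frac{S-A}{2x_2}\,e_2\,, \qquad |A(x,y)|\le C\min\{x_2,y_2\}\,, \\
\label{logS}
\Big|S(x,y)-\frac{x_2}{2\pi}\log_+\frac1{|x-y|}\Big|\le C(1+x_2^2)\,.
\end{gather}
\end{lemma}

By Eqs.~\eqref{bs} and \eqref{gradS}, the velocity splits as
\begin{align}
\label{usplit}
u(x) & = \frac1{x_2}\int\!\rmd y\,A(x,y)\frac{(x-y)^\perp}{|x-y|^2}\,\omega(y)+w(x)\,e_1\,, \\
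\label{w}
w(x) & = \frac1{2x_2^2}\Big[\Psi(x)-\int\!\rmd y\,A(x,y)\,\omega(y)\Big].
\end{align}
Separating the regions $|x-y|<\ell$ and $|x-y|\ge\ell$, with $\ell=\eps/\sqrt{1+x_2}$, we get from Eq.~\eqref{rho} a rough bound on its radial component,
\begin{equation}
\label{u2}
|u_2(x)|\le C\int\!\rmd y\,\frac{\rho(y)}{|x-y|}\le\frac{C(1+x_2)\ell}{\eps^2}+\frac C\ell\le\frac{C\sqrt{1+x_2}}{\eps}\,.
\end{equation}

The next lemma says that, in a weak sense, the total vorticity is transported by $w\,e_1$ alone. We set $\bar r=D+\max_ir_i$.

\begin{lemma}
\label{lem:sym}
Let $f(x,t)$ be of class $C^2$, bounded together with its derivatives, and supported in $\{D\le x_2\le\bar r\}$. Let $g=\nabla f/x_2$. Then
\begin{equation}
\label{sym}
\frac{\rmd}{\rmd t}\,L\int\!\rmd x\,f\,\omega=L\int\!\rmd x\,(\partial_tf+w\,\partial_1f)\,\omega+\mathcal R_f\,,
\end{equation}
where, with $C$ independent of $f$,
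\begin{equation}
\label{rest}
|\mathcal R_f|\le\frac CL\int\!\rmd x\int\!\rmd y\,\frac{|g(x)-g(y)|}{|x-y|}\,\rho(x)\rho(y)+C\nu\int\!\rmd x\,\big(|\nabla f|+|\Delta f|\big)\rho\,.
\end{equation}
In particular, $\mathcal R_f=O(1/L)$ if $f$ does not depend on $\eps$ and $\nu$.
\end{lemma}

\begin{proof}
We sum Eq.~\eqref{weak} over $i$ and insert Eq.~\eqref{usplit}. Since $A$ is symmetric, the first term of Eq.~\eqref{usplit} contributes
\[
\frac L2\int\!\rmd x\int\!\rmd y\,A(x,y)\frac{(x-y)^\perp}{|x-y|^2}\cdot\big(g(x)-g(y)\big)\,\omega(x)\omega(y)\,.
\]
The integrand vanishes unless $\min\{x_2,y_2\}\le\bar r$, in which case $|A|\le C$. As $L|\omega|\le\alpha\rho$, this gives the first term in Eq.~\eqref{rest}. The second one bounds the viscous term.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}
\label{sec:4}

Let $J_i=[r_i-D/2,r_i+D/2]$ and
\[
\Pi_i=\bb R\times J_i \quad (i=1,\ldots,N)\,, \qquad \Pi_0=\Pi\setminus(\Pi_1\cup\dots\cup\Pi_N)\,.
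\]
By Eq.~\eqref{radii}, the strips $\Pi_1,\ldots,\Pi_N$ lie in $\{D<x_2<\bar r\}$ and are at distance at least $D$ from each other. We first confine each ring to its strip, and then follow it along the axis.

\subsection{Estimates on the radial motion}
\label{sec:4.1}

The main step is to show that very little vorticity is found outside the strips.

\begin{lemma}
\label{lem:gauss}
We have $\displaystyle\int_{\Pi_0}\!\rmd x\,\rho\le C\eps^5$.
\end{lemma}

\begin{proof}
We fix two smooth functions of $r=x_2$, independent of $\eps$. The first, $h$, takes values in $[0,1]$, vanishes near each $r_i$, and equals $1$ outside $\bigcup_iJ_i$. The second, $\sigma$, takes values in $[-1,1]$ and equals the sign of $a_i$ on $J_i$. We set
\[
\lambda=5L\,, \qquad \phi=e^{\lambda h^2}\,, \qquad f=\sigma\,(e^\lambda-\phi)\,, \qquad \Phi(t)=e^\lambda-\frac L\alpha\int\!\rmd x\,f\,\omega\,.
\]
Note that $f$ is supported in the strips, and that $\phi=e^\lambda=\eps^{-5}$ on $\Pi_0$. By Eq.~\eqref{data}, $\Phi(0)=1$. Moreover, since $1\le\phi\le e^\lambda$, Eq.~\eqref{rho} gives
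\begin{equation}
\label{coerc}
\Phi\ge e^\lambda\Big(1-\int\!\rmd x\,\rho\Big)+\int\!\rmd x\,\phi\,\rho\ge\max\Big\{1,\int\!\rmd x\,\phi\,\rho\Big\}.
\end{equation}
It is thus enough to show that $\Phi\le C$.

As $\sigma$ is constant on each $J_i$, we have $f'/r=\lambda\,b\,\phi$, where $b=-2\sigma hh'/r$ is a fixed Lipschitz function with $|b|\le Ch$. We claim that, whenever $h(r)\ge h(r')$,
\begin{equation}
\label{key}
|b(r)\phi(r)-b(r')\phi(r')|\le C\,|r-r'|\,\phi(r)\,\big(1+\log\phi(r')\big)\,.
\end{equation}
Indeed, let $k=h(r')$ and $\delta=h(r)-h(r')$, so that $0\le\delta\le C|r-r'|$. For $p,q\ge0$ one has $1-e^{-p-q}\le p+\min\{1,q\}\le p+\sqrt q$, whence
\[
0\le\phi(r)-\phi(r')=\phi(r)\big(1-e^{-2\lambda k\delta-\lambda\delta^2}\big)\le\phi(r)\big(2\lambda k+\sqrt\lambda\big)\delta\,.
\]
The left-hand side of Eq.~\eqref{key} is therefore at most
\[
|b(r)-b(r')|\,\phi(r)+Ck\,\big(\phi(r)-\phi(r')\big)\le C\,|r-r'|\,\phi(r)\big(1+\lambda k^2+\sqrt\lambda\,k\big)\,.
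\]
Since $\sqrt\lambda\,k\le1+\lambda k^2$ and $\lambda k^2=\log\phi(r')$, the claim follows.

We now apply Lemma \ref{lem:sym}, in which $\partial_tf=\partial_1f=0$. By symmetry, the double integral in Eq.~\eqref{rest} is at most twice the integral over $\{h(x_2)\ge h(y_2)\}$, where Eq.~\eqref{key} applies. Using also $|f'|+|f''|\le C\lambda^2\phi$, we find
\[
|\dot\Phi|\le\frac{C\lambda}L\int\!\rmd x\,\phi\,\rho\int\!\rmd y\,(1+\log\phi)\,\rho+C\nu\lambda^2\int\!\rmd x\,\phi\,\rho\,.
\]
Here $\lambda/L=5$ and $\nu\lambda^2\le C$. Furthermore, the inequality $\log\phi\le\log\Phi+\phi/\Phi$ and Eq.~\eqref{coerc} yield $\int\rmd y\,\rho\log\phi\le\log\Phi+1$. Hence
\[
|\dot\Phi|\le C\,\Phi\,(1+\log\Phi)\,,
\]
and so $1+\log\Phi(t)\le e^{CT}$.
\end{proof}

With so little vorticity in $\Pi_0$, the rough bound Eq.~\eqref{u2} suffices to prevent a ring from reaching another strip or escaping to large radii.

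\begin{lemma}
\label{lem:tail}
For each $i=1,\ldots,N$ we have $\displaystyle\int_{\Pi\setminus\Pi_i}\!\rmd x\,(1+x_2^2)\,\rho_i\le C\eps$.
\end{lemma}

\begin{proof}
Fix a smooth function $\psi(x_2)\ge0$ which vanishes on $(0,D]\cup J_i$, equals $1$ on $J_j$ for $j\ne i$, and equals $x_2^2$ for $x_2\ge\bar r$. Let $Y(t)=\int\rmd x\,\psi\rho_i$, so that $Y(0)=0$. The derivatives of $\psi$ vanish outside $\Pi_0$, and
\[
|\psi'|\le C(1+x_2)\,, \qquad |\psi''-\psi'/x_2|\le C\,, \qquad (1+x_2)^2\le C(1+\psi)\,.
\]
By Eqs.~\eqref{weak} and \eqref{u2}, Young's inequality, and Lemma \ref{lem:gauss} (note that $\rho_i\le C\rho$),
\[
\dot Y\le C\int_{\Pi_0}\!\rmd x\,\frac{(1+x_2)^{3/2}}\eps\,\rho_i\le C\int_{\Pi_0}\!\rmd x\,\big[(1+x_2)^2+\eps^{-4}\big]\rho_i\le CY+C\eps\,.
\]
Thus $Y\le C\eps$. Since $1+x_2^2\le C(\psi+\mathbf 1_{\Pi_0})$ outside $\Pi_i$, a second use of Lemma \ref{lem:gauss} concludes the proof.
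\end{proof}

\subsection{Analysis of the axial motion}
\label{sec:4.2}

Both the energy and the velocity $w$ can be expressed through the normalized logarithmic potentials
\[
V_i(x)=\frac1L\int\!\rmd y\,\log_+\frac1{|x-y|}\,\rho_i(y)\,.
\]

\begin{lemma}
\label{lem:pot}
We have $|\Psi(x)|\le C(1+x_2^2)$ in $\Pi$. Moreover, in the strip $\Pi_i$,
\begin{equation}
\label{pot}
0\le V_i\le1+\frac CL\,, \qquad \Psi=\frac{a_ix_2}{2\pi}V_i+O\Big(\frac1L\Big), \qquad w=\frac{a_i}{4\pi x_2}V_i+O\Big(\frac1L\Big).
\end{equation}
\end{lemma}

\begin{proof}
We have $\log_+\frac1{|x-y|}\le L+\log_+\frac\eps{|x-y|}$, and $\rho_j\le C(1+x_2)/\eps^2$ in $\Sigma(x|\eps)$. Hence, for any measurable $B\subset\Pi$,
\begin{equation}
\label{logB}
\int_B\!\rmd y\,\log_+\frac1{|x-y|}\,\rho_j(y)\le L\int_B\!\rmd y\,\rho_j(y)+C(1+x_2)\,.
\end{equation}
The choice $B=\Pi$ gives $V_j\le1+C(1+x_2)/L$ everywhere. If $x\in\Pi_i$ and $j\ne i$, then $V_j(x)\le C/L$. Indeed, $|x-y|\ge D$ for $y\in\Pi_j$, while the contribution of $B=\Pi\setminus\Pi_j$ is bounded by Eq.~\eqref{logB} and Lemma \ref{lem:tail}. The statements on $\Psi$ now follow because, by Eq.~\eqref{logS},
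\[
\Psi=\frac{x_2}{2\pi}\sum_ja_jV_j+O\Big(\frac{1+x_2^2}L\Big).
\]
Finally, Eqs.~\eqref{w} and \eqref{gradS} give $w=\Psi/(2x_2^2)+O(1/L)$ in $\Pi_i$.
\end{proof}

The energy identity forces the upper bound on $V_i$ to be almost attained on most of the ring.

\begin{lemma}
\label{lem:en}
For each $i=1,\ldots,N$ we have $\displaystyle\int_{\Pi_i}\!\rmd x\,|1-V_i|\,\rho_i\le CL^{\gamma-1}$.
\end{lemma}

\begin{proof}
By Eq.~\eqref{energy} and Lemmas \ref{lem:tail} and \ref{lem:pot},
\begin{equation}
\label{en1}
2LE=2\pi\sum_ia_i\int\!\rmd x\,\Psi\,\rho_i=\sum_ia_i^2\int_{\Pi_i}\!\rmd x\,x_2V_i\,\rho_i+O\Big(\frac1L\Big).
\end{equation}
At time zero $V_i\ge1-(\log2)/L$ on $\Sigma(\zeta^i|\eps)$, so that $2LE(0)\ge\sum_ia_i^2r_i-C/L$. By Eq.~\eqref{rho} and Lemma \ref{lem:tail}, the dissipation is bounded by
\[
L|\dot E|\le\frac{C\nu}{L}\int\!\rmd x\,x_2\,\rho^2\le\frac{C\nu}{\eps^2L}\int\!\rmd x\,x_2^2\,\rho\le CL^{\gamma-1}\,.
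\]
Therefore,
\begin{equation}
\label{en2}
2LE(t)\ge\sum_ia_i^2r_i-CL^{\gamma-1}\,.
\end{equation}

Next, we apply Lemma \ref{lem:sym} to a fixed function $f(x_2)$, equal to $x_2$ on $J_i$ and to zero on the other intervals $J_j$. The quantity $(L/a_i)\int\rmd x\,f\omega$ has time derivative $O(1/L)$, and by Lemma \ref{lem:tail} it equals $\int_{\Pi_i}\rmd x\,x_2\rho_i+O(\eps)$. Hence
\begin{equation}
\label{en3}
\int_{\Pi_i}\!\rmd x\,x_2\,\rho_i=r_i+O\Big(\frac1L\Big).
\end{equation}
Eqs.~\eqref{en1}, \eqref{en2}, and \eqref{en3} together give
\[
\sum_ia_i^2\int_{\Pi_i}\!\rmd x\,x_2\,(1-V_i)\,\rho_i\le CL^{\gamma-1}\,.
\]
In $\Pi_i$ we have $D\le x_2\le\bar r$ and, by Eq.~\eqref{pot}, $|1-V_i|\le1-V_i+C/L$. The lemma follows.
\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{thm:1}]
Fix $i$ and consider the travelling test function
\[
f(x,t)=\Big(1-\frac{4|x-\zeta^i(t)|^2}{D^2}\Big)_+^3\,.
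\]
It is of class $C^2$, it is supported in $\Pi_i$, and it satisfies $\partial_tf=-v_i\partial_1f$ and
\begin{equation}
\label{f}
1-f\ge\min\Big\{1,\frac{4|x-\zeta^i(t)|^2}{D^2}\Big\}, \qquad |x_2-r_i|\,|\partial_1f|\le6\,(1-f)\,.
\end{equation}
We estimate the quantity
\begin{equation}
\label{Z}
Z(t)=1-\int\!\rmd x\,f\rho_i=\Big(1-\int\!\rmd x\,\rho_i\Big)+\int\!\rmd x\,(1-f)\,\rho_i\,,
\end{equation}
which is a sum of two non-negative terms, with $Z(0)\le C\eps^2$.

In $\Pi_i$ the velocity $w$ is bounded by Eq.~\eqref{pot}, and the rings $j\ne i$ have mass $\int_{\Pi_i}\rmd x\,\rho_j\le C\eps$ by Lemma \ref{lem:tail}. We may thus integrate Eq.~\eqref{sym} in time and replace $L\omega$ by $a_i\rho_i$ on both sides, with an error $O(\eps)$. This gives
\[
Z(t)\le\frac CL+\int_0^t\!\rmd s\int_{\Pi_i}\!\rmd x\,|w-v_i|\,|\partial_1f|\,\rho_i\,.
\]
By Eq.~\eqref{pot}, $|w-v_i|\le C\big(|1-V_i|+|x_2-r_i|+1/L\big)$ in $\Pi_i$. Lemma \ref{lem:en} and the second inequality in Eq.~\eqref{f} then yield
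\[
Z(t)\le CL^{\gamma-1}+C\int_0^t\!\rmd s\,Z(s)\,,
\]
so that $Z(t)\le CL^{\gamma-1}$ by Gronwall's lemma. Finally, for $R\in(0,1]$, the first inequality in Eq.~\eqref{f} and Eq.~\eqref{Z} imply
\[
0\le1-\int_{\Sigma(\zeta^i(t)|R)}\!\rmd x\,\rho_i\le\frac{CZ(t)}{R^2}\le\frac{C}{R^2L^{1-\gamma}}\,.
\]
Multiplying by $|a_i|$ we obtain Eq.~\eqref{main}.
\end{proof}

\begin{remark}
\label{rem:1}
The finer concentration of Ref.~\cite[Lemma 4.4]{BCMv} also follows. Let $\eta\in(\gamma,1)$ and $\varrho=\eps\exp(L^\eta)$. By Eq.~\eqref{main}, $\int_{\Pi_i}\rmd x\,\rho_i\ge1/2$ for small $\eps$, so Lemma \ref{lem:en} provides a point $q=q(t)\in\Pi_i$ with $V_i(q)\ge1-CL^{\gamma-1}$. If $m=\int_{\Sigma(q|\varrho)}\rmd x\,\rho_i$, Eq.~\eqref{logB} with $B=\Sigma(q|\varrho)$ gives
\[
L-CL^\gamma\le LV_i(q)\le Lm+C+(L-L^\eta)(1-m)\,,
\]
that is, $m\ge1-CL^{\gamma-\eta}$. For small $\eps$ the disks $\Sigma(q|\varrho)$ and $\Sigma(\zeta^i(t)|R_\eps)$ both carry more than half of the mass of $\rho_i$. They must then intersect, so $q(t)\to\zeta^i(t)$.
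\end{remark}

\appendix

\section{Proof of Lemma \ref{lem:kernel}}
\label{sec:A}

Let $d=|x-y|$, $p=\sqrt{x_2y_2}$, and $s=d^2/p^2$. Then Eq.~\eqref{S} reads
\[
S=\frac p{2\pi}F(s)\,, \qquad F(s)=\int_0^\pi\!\rmd\theta\,\frac{\cos\theta}{\sqrt{s+4\sin^2(\theta/2)}}\,.
\]
We have
\begin{equation}
\label{F}
|F(s)|\le\frac\pi{\sqrt s}\,, \qquad s|F'(s)|\le\frac C{\sqrt{1+s}}\,, \qquad F(s)=\frac12\log\frac1s+O(1) \quad \text{for } s\le1\,.
\end{equation}
The first bound is clear. The second follows from
\[
|F'(s)|\le\frac12\int_0^\pi\!\rmd\theta\,\Big(s+\frac{4\theta^2}{\pi^2}\Big)^{-3/2}\le C\min\{s^{-1},s^{-3/2}\}\,.
\]
For the third, we replace $\cos\theta$ by $\cos(\theta/2)$ in the definition of $F$. The error is bounded, because $|\cos\theta-\cos(\theta/2)|\le C\sin(\theta/2)$, and the new integral equals $\int_0^2\rmd\tau\,(s+\tau^2)^{-1/2}=\operatorname{arsinh}(2/\sqrt s)$. We also note that
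\begin{equation}
\label{pd}
p^2+d^2\ge\frac34\max\{x_2,y_2\}^2\,, \qquad \text{whence} \quad \frac p{\sqrt{1+s}}=\frac{p^2}{\sqrt{p^2+d^2}}\le2\min\{x_2,y_2\}\,.
\end{equation}

Since
\[
\nabla_xp=\frac p{2x_2}\,e_2\,, \qquad \nabla_xs=s\Big(\frac{2(x-y)}{d^2}-\frac{e_2}{x_2}\Big),
\]
the identity in Eq.~\eqref{gradS} holds with the symmetric function $A=p\,sF'(s)/\pi$. The bound on $A$ follows from Eqs.~\eqref{F} and \eqref{pd}.

To prove Eq.~\eqref{logS}, we show that
\begin{equation}
\label{logS2}
S=\frac{x_2}{2\pi}\log_+\frac{x_2}d+O(x_2)\,.
\end{equation}
If $d\ge p$, Eqs.~\eqref{F} and \eqref{pd} give $|S|\le Cx_2$ and $x_2\le2d$, so Eq.~\eqref{logS2} holds. If $d<p$, Eq.~\eqref{pd} gives $p/2\le x_2\le2p$, and Eq.~\eqref{F} gives $S=\frac p{2\pi}\log\frac pd+O(x_2)$. Moreover, $|p-x_2|\log\frac pd\le d\log\frac pd\le p$ and $|\log\frac pd-\log_+\frac{x_2}d|\le\log2$, so Eq.~\eqref{logS2} holds again. Eq.~\eqref{logS} now follows, because $|\log_+\frac{x_2}d-\log_+\frac1d|\le|\log x_2|$ and $x_2|\log x_2|\le1+x_2^2$.
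\qed

\end{document}
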